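\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\title{On the zeros of the two-parameter Mittag-Leffler function with $1<\alpha<2$ and some related inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<\alpha<2$, the Mittag-Leffler function $E_{\alpha,\beta}$ has infinitely many non-real zeros and finitely many real ones. Suppose that $\beta_0(\alpha)\le\beta\le\alpha$, where $\beta_0(\alpha)<\alpha/2$ is explicit, or that $\beta\ge2$ and a real zero exists. We show that every non-real zero lies to the left of all real zeros, and that the sum of $\eu^{zt}$ over the non-real zeros and the leftmost real zero is positive for $t>0$. This yields an analogue for stable processes of Keilson's factorization of passage times, and the global inequality $|E_{\alpha,\beta}(z)|\ge E_{\alpha,\beta}(\Re z)$ for $\beta_0(\alpha)\le\beta\le\alpha$. Garrappa, Gerhold, Popolizio and Simon conjectured this inequality for all $\beta\in[\alpha-1,\alpha]$. We prove that it fails near $\beta=\alpha-1$ for every $\alpha$, on a set whose width is $o(\alpha-1)$ as $\alpha\to1$ and $(2-\alpha)^{3+o(1)}$ as $\alpha\to2$. Finally, $1/E_{\alpha,\beta}$ is completely monotone for all $\beta\in[0,\alpha]$, and when $\alpha\ge5/3$ or $\beta\ge2$ it is completely monotone if and only if $E_{\alpha,\beta}$ has a real zero.
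\end{abstract}

\section{Introduction}

This paper is about the zeros of the Mittag-Leffler (ML) function
\[
E_{\alpha,\beta}(z)=\sum_{k=0}^\infty\frac{z^k}{\Gamma(\alpha k+\beta)},\qquad z\in\Cset,
\]
where $\beta\ge0$ and, throughout, $1<\alpha<2$. Up to sign, these zeros are the eigenvalues of the basic boundary value problems for derivatives of order $\alpha$. For instance, $\beta=\alpha$ and $\beta=2$ correspond to the Dirichlet problems for the Riemann--Liouville and Caputo derivatives, and $\beta=1$ to a reflected stable process killed on leaving an interval. The large zeros are well understood: they are non-real and follow the directions $\arg z=\pm\pi\alpha/2$, see \cite{GKMR,PS}. The existence and the number of real zeros are studied in \cite{Popov,PS,Pskhu}. These results do not say how the real zeros are placed with respect to the non-real ones, a matter explored numerically in \cite{JR}.

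The same difficulty appears in the work of Garrappa, Gerhold, Popolizio and Simon \cite{GGPS}, who looked for fractional versions of the identity $|\eu^z|=\eu^{\Re z}$. For $1<\alpha<2$ the relevant candidate is
\begin{equation}\label{GE}
|E_{\alpha,\beta}(z)|\,\ge\,E_{\alpha,\beta}(\Re z).
\end{equation}
They proved that \eqref{GE} can hold on $\Cset$ only if $\beta\in[\alpha-1,\alpha]$. Building on Patie \cite{Patie}, they also showed that $1/E_{\alpha,\beta}$ is completely monotone (CM) on $(0,\infty)$ for these $\beta$, which gives \eqref{GE} to the right of the first real zero. Their Conjecture~25 states that
\begin{equation}\label{Conj}
\text{\eqref{GE} holds on }\Cset\quad\Longleftrightarrow\quad\beta\in[\alpha-1,\alpha]\quad\Longleftrightarrow\quad 1/E_{\alpha,\beta}\text{ is CM},
\end{equation}
and their Remark~4 asks for all parameters such that $1/E_{\alpha,\beta}$ is CM. They showed by an example that complete monotonicity alone cannot give \eqref{GE} beyond the first zero.

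Our main result, Theorem~\ref{Main}, supplies the missing information. Write the zeros as $-\lambda_n$, with multiplicities, listing first the real ones $\lambda_1\le\dots\le\lambda_N$. Set
\begin{equation}\label{b0}
\beta_0(\alpha)=\frac1\pi\arg\Big(\eu^{\iu\pi(\alpha-1)}-|\cos(\pi/\alpha)|^\alpha\Big)\,\in\,(\alpha-1,\alpha/2).
\end{equation}
If $\beta_0(\alpha)\le\beta\le\alpha$, or if $\beta\ge2$ and $N\ge1$, we prove that
\begin{equation}\label{Intro}
\Re\lambda_n>\lambda_N\quad(n>N)\qquad\text{and}\qquad\sum_{n\ge N}\eu^{-\lambda_nt}>0\quad(t>0).
\end{equation}
This covers the three classical cases $\beta=1,\alpha,2$. For $\beta\in[\alpha-1,\alpha]$, the results of \cite{GGPS,Patie} give the positivity of the full sum over $n\ge1$, a property of Perron--Frobenius type. By \eqref{Intro}, positivity survives the removal of all real eigenvalues but the last, although $N$ is unbounded as $\alpha\to2$. In probabilistic terms, $N-1$ exponential variables split off from the underlying passage time, as all of them do in Keilson's theorem for birth and death chains \cite{Keilson}.

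We deduce in Section~\ref{S:Ineq} that \eqref{GE} holds on $\Cset$ for $\beta_0(\alpha)\le\beta\le\alpha$. We also show that both equivalences in \eqref{Conj} are false for every $\alpha$. The first one fails only in a thin layer above the line $\beta=\alpha-1$. We estimate the width of this layer but do not determine its exact boundary. The second one needs a different condition: in Section~\ref{S:CM} we prove, for $\alpha\ge5/3$ and all $\beta\ge0$, that $1/E_{\alpha,\beta}$ is CM if and only if $E_{\alpha,\beta}$ has a real zero.

The proofs start from the classical splitting of $E_{\alpha,\beta}$ into a damped cosine and a Laplace integral \cite{GM}. In suitable vertical strips between real zeros, we show that the reciprocal of $E_{\alpha,\beta}$ is, up to sign, the two-sided Laplace transform of an infinitely divisible measure. The negative half of its L\'evy measure counts the zeros on one side of the strip, and the positive half gives \eqref{Intro}. Reading a L\'evy measure from the boundary argument of a holomorphic function is a known device, see e.g.\ \cite{Kw,SSV}.

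\section{Location of the zeros}\label{S:Zeros}

In this section $\beta>0$. We write $g(w)=E_{\alpha,\beta}(-w)$, whose zeros are the $\lambda_n$, and
\[
K_m(t)=\sum_{n\ge m}\eu^{-\lambda_nt},\qquad t>0 .
\]
Since $g$ has order $1/\alpha<1$, it has infinitely many zeros, $\sum|\lambda_n|^{-1}<\infty$ and $g(w)=g(0)\prod(1-w/\lambda_n)$. By the standard asymptotics \cite[Chapter 4]{GKMR}, $N$ is finite and $\Re\lambda_n\ge c|\lambda_n|$ for some $c>0$ and all large $n$.

\begin{theorem}\label{Main}
Suppose that $\beta_0(\alpha)\le\beta\le\alpha$, in which case $N$ is odd, or that $\beta\ge2$ and $N\ge1$. Then $\Re\lambda_n>\lambda_N$ for all $n>N$, and $K_N(t)>0$ for all $t>0$.
\end{theorem}

We need three preparatory lemmas. We shall use Landau's theorem: the Laplace transform of a positive measure is singular at a finite abscissa of convergence \cite[Chapter II, Theorem 5b]{Widder}. For Bernstein functions we refer to \cite{SSV}.

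Say that $\gamma>0$ has property (S) if $q\mapsto E_{\alpha,\gamma}(cq)/E_{\alpha,\gamma}(q)$ is CM on $(0,\infty)$ for every $c\in(0,1)$. Letting $c\to0$, this implies that $1/E_{\alpha,\gamma}$ is CM. It is known that
\begin{equation}\label{S}
\text{every }\gamma\in[\alpha-1,\alpha]\text{ has property (S)}.
\end{equation}
Indeed, the ratio is the Laplace transform of the passage time from $c$ to $1$ of a self-similar Markov process without positive jumps. See \cite{Patie} and the proof of Proposition~3 in \cite{GGPS}.

\begin{lemma}\label{Ratio}
{\em (a)} The parameter $\beta$ has property {\em (S)} if and only if $\Re\lambda_n>0$ for all $n$ and $K_1$ is non-increasing. If this holds and $N=1$, then the conclusion of Theorem~\ref{Main} holds.

{\em (b)} Let $\gamma$ have property {\em (S)} and let $0\le\beta<\gamma<\beta+1$. Then $E_{\alpha,\beta}/E_{\alpha,\gamma}$ is a Bernstein function. If $\beta>0$ and $\lambda$ is the first positive zero of $E_{\alpha,\gamma}(-w)$, then $g$ has exactly one zero in $(0,\lambda]$, this zero is simple, and $g(\lambda)<0$.
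\end{lemma}

\begin{proof}
(a) Write $E=E_{\alpha,\beta}$. Under (S), the function
\[
\frac{qE'(q)}{E(q)}=\lim_{c\uparrow1}\frac{1-E(cq)/E(q)}{1-c}
\]
is Bernstein. It therefore has no pole in $\{\Re q\ge0\}$, so that $\Re\lambda_n>0$. It equals $\sum q/(q+\lambda_n)=\int_0^\infty(1-\eu^{-qt})(-K_1'(t))\,dt$, whence $K_1'\le0$. The converse follows from Frullani's integral, which gives
\[
\frac{E(cq)}{E(q)}=\exp\Big(-\int_0^\infty(1-\eu^{-qt})\,\frac{K_1(t)-K_1(t/c)}{t}\,dt\Big).
\]
Under (S), $K_1$ is analytic, non-zero and decreases to $0$, so it is positive. Let $x=\min\Re\lambda_n$. The trigonometric polynomial $\sum_{\Re\lambda_n=x}\lambda_n\eu^{-\iu t\Im\lambda_n}$ equals $-\eu^{xt}K_1'(t)+o(1)$ as $t\to\infty$, and is thus non-negative by almost periodicity. Its constant coefficient then dominates the moduli of the others. Hence $x=\lambda_1$. If $N=1$, no non-real $\lambda_n$ has real part $x$, since it would satisfy $|\lambda_n|>x$.

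(b) With $\tau=\gamma-\beta$, a termwise evaluation of beta integrals gives Marchaud's formula
\[
E_{\alpha,\beta}(q)=\frac{\Gamma(\gamma)}{\Gamma(\beta)}E_{\alpha,\gamma}(q)+\frac{\tau}{\Gamma(1-\tau)}\int_0^1\big(E_{\alpha,\gamma}(q)-E_{\alpha,\gamma}(qx^\alpha)\big)\frac{x^{\gamma-1}\,dx}{(1-x)^{1+\tau}}.
\]
Dividing by $E_{\alpha,\gamma}(q)$ shows that the ratio is Bernstein. By Landau's theorem its derivative is positive on $(-\lambda,\infty)$. Taking $q=-\lambda$ in the formula gives $g(\lambda)<0$.
\end{proof}

From now on we set
\[
a=-\cos(\pi/\alpha),\quad b=\sin(\pi/\alpha),\quad s=w^{1/\alpha},\quad\theta_0=\pi(1-\beta)/\alpha,\quad\theta=bs+\theta_0 .
\]
The function $s^{\beta-1}g(s^\alpha)$ has Laplace transform $\zeta^{\alpha-\beta}/(\zeta^\alpha+1)$. Folding the inversion contour onto the negative axis as in \cite{GM}, we obtain for $\beta<\alpha+1$ and $\Re w>0$
\begin{equation}\label{Split}
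g(w)=\frac2\alpha\,s^{1-\beta}\eu^{-as}H(s),\qquad H=\cos\theta+B,\qquad B(s)=\frac\alpha2\int_0^\infty\eu^{(a-r)s}k(r)\,dr,
\end{equation}
where
\begin{equation}\label{k}
k(r)=-\frac1\pi\,\Im\frac{r^{\alpha-\beta}\eu^{\iu\pi(\alpha-\beta)}}{1+r^\alpha\eu^{\iu\pi\alpha}}
=\frac{r^{\alpha-\beta}\big(r^\alpha\sin\pi\beta-\sin\pi(\alpha-\beta)\big)}{\pi\,(r^{2\alpha}+2r^\alpha\cos\pi\alpha+1)}.
\end{equation}

For an open interval $I\subset(0,\infty)$, let $\cP(I)$ be the class of functions $\int_\Rset\eu^{wt}\mu(dt)$, with $\mu\ge0$ and the integral convergent for $\Re w\in I$. This class is closed under products, and it contains the functions which are CM on $(\inf I,\infty)$. A function $F$, holomorphic and zero-free in the strip $\{\Re w\in I\}$, is said to have \emph{L\'evy density} $\ell_F$ on $I$ if
\[
-\frac{F'(w)}{F(w)}=\int_\Rset t\,\eu^{wt}\ell_F(t)\,dt,\qquad\Re w\in I,
\]
with absolute convergence. L\'evy densities add under products. If $F>0$ on $I$ and $\ell_F\ge0$, then $1/F\in\cP(I)$ by the L\'evy--Khintchine formula. For real $v\notin I$, the L\'evy density of $w-v$ is $\eu^{-vt}/|t|$, restricted to $t<0$ if $v\le\inf I$ and to $t>0$ if $v\ge\sup I$. That of $w^p$ is $p\,|t|^{-1}\mathbf 1_{t<0}$.

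\begin{lemma}\label{Cos}
Let $c>0$, $\phi\in\Rset$ and $C(w)=2\eu^{-cas}\cos(cbs+\phi)$. For $v>0$ let $\kappa(v)$ be the integer nearest to $(cbv^{1/\alpha}+\phi)/\pi$, and for $v=-\xi^\alpha<0$ let
\[
\kappa(v)=\frac\phi\pi+\frac1\pi\arg\Big(1+\eu^{-2cb^2\xi}\,\eu^{2\iu(cab\xi-\phi)}\Big).
\]
Let $I$ be the interval between two consecutive positive zeros of $C$, and let $m$ be the value of $\kappa$ on $I$. Then $C$ has on $I$ the L\'evy density
\[
\ell_C(t)=\frac1t\sum_{v\ge\sup I,\ C(v)=0}\eu^{-vt}\quad(t>0),\qquad
\ell_C(t)=\int_{-\infty}^{\inf I}(m-\kappa(v))\,\eu^{-vt}\,dv\quad(t<0).
\]
In particular, $t\,\ell_C(-t)\to m-\phi/\pi$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
For $\Im w>0$ we have $\Im s>0$, so that
\[
\log C(w)=-c(a+\iu b)s-\iu\phi+\log\big(1+\eu^{2\iu(cbs+\phi)}\big)
\]
is holomorphic there. On the negative axis $s=\xi(-a+\iu b)$ and $(a+\iu b)s=-\xi$. Hence $\Im\log C$ has boundary values $-\pi\kappa$ on $\Rset$. Being $O(1+|w|^{1/\alpha})$, it is their Poisson integral. Therefore
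\[
\frac{C'(w)}{C(w)}=\int_\Rset\frac{m-\kappa(v)}{(v-w)^2}\,dv ,
\]
and this extends to the strip by reflection. It remains to write $(v-w)^{-2}$ as the integral of $|t|\eu^{(w-v)t}$ over $t>0$ when $v\ge\sup I$, and over $t<0$ when $v\le\inf I$. The last assertion follows from $\kappa(-\infty)=\phi/\pi$.
\end{proof}

The next lemma transfers such information to $g$.

\begin{lemma}\label{Comp}
Suppose that $\pm g=F(1-h)$ in the strip over $I$, where $F$ has a L\'evy density and $h(w)=\int\eu^{wt}\mu(t)\,dt$ for some function $\mu\ge0$. Suppose that $g$ vanishes in $I$. Choose $x\in I$ with $h(x)<1$ or, if there is no such point, with $h(x)=1$. Set $\nu=\sum_{n\ge1}\mu^{*n}/n$. Then:

{\em (a)} There is no non-real zero $w$ of $g$ with $\Re w\in I$ and $h(\Re w)\le1$.

{\em (b)} The function $\nu$ is locally integrable, and for a.e.\ $t>0$
\begin{equation}\label{Traces}
\sideset{}{'}\sum_{\Re\lambda_n\ge x}\eu^{-\lambda_nt}=t\ell_F(t)+t\nu(t),\qquad
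\sideset{}{'}\sum_{\Re\lambda_n\le x}\eu^{\lambda_nt}=t\ell_F(-t)+t\nu(-t).
\end{equation}
The prime means that a double zero at $x$ is counted once in each sum.

{\em (c)} If $t\ell_F(-t)\to m$ as $t\downarrow0$, then the second sum has exactly $m$ terms.
\end{lemma}

\begin{proof}
We have $|h(w)|<h(\Re w)$ off the real axis, which gives (a). Moreover $h(x+\iu y)\to0$ as $|y|\to\infty$. Consider
\[
\Lambda(y)=-\log\big(1-h(x+\iu y)\big)=\sum_{n\ge1}\frac{h(x+\iu y)^n}{n}.
\]
If $h(x)<1$, the series converges uniformly. Otherwise $h'(x)=0<h''(x)$, the point $x$ is a double zero of $g$, and $|h(x+\iu y)|\le1-cy^2$ near $y=0$ for some $c>0$. The partial sums are then dominated by $-\log(1-|h|)$, which is locally integrable and bounded at infinity. In both cases $\eu^{xt}\nu(t)\,dt$ is a tempered positive measure with Fourier transform $\Lambda$.

The derivative of $\Lambda$ is $\iu(F'/F-g'/g)(x+\iu y)$. In the second case this is a principal value, because $\Lambda(y)+2\log|y|$ is smooth near $0$. Now $-g'(w)/g(w)=\sum1/(\lambda_n-w)$, and for $w=x+\iu y$ one has
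\[
\frac1{\lambda-w}=\int_0^\infty\eu^{(w-\lambda)t}dt\quad(\Re\lambda>x),\qquad
\frac1{\lambda-w}=-\int_{-\infty}^0\eu^{(w-\lambda)t}dt\quad(\Re\lambda<x).
\]
The principal value of $2/(x-w)=2\iu/y$ is the Fourier transform of $\operatorname{sgn}t$. Uniqueness of Fourier transforms yields \eqref{Traces}. Under the assumption of (c), $t\nu(-t)$ has a limit as $t\downarrow0$, and this limit is zero since $\nu$ is locally integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We first suppose $\beta_0(\alpha)\le\beta\le\alpha$ and proceed in four steps.

\medskip
\emph{Step 1: two properties of $B$.} For $\beta\in(\alpha-1,1)$, the condition $\beta\ge\beta_0(\alpha)$ means $\sin\pi(\alpha-\beta)\ge a^\alpha\sin\pi\beta$. For $\beta\in[1,\alpha]$ we have $k<0$. In all cases, there is $r_0\in[a,\infty]$ such that $k<0$ on $(0,r_0)$ and $k>0$ on $(r_0,\infty)$. Since $a=\cos(\pi(\alpha-1)/\alpha)$, the concavity of $\log\cos$ gives $\cos\pi(\alpha-1)<a^\alpha$. Hence $\beta_0(\alpha)>1/2$ and $|\theta_0|<\pi/2$.

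The first property is that, for $c\ge0$ and $s_0>0$,
\begin{equation}\label{P1}
B(s_0)<c\quad\Longrightarrow\quad\frac{\eu^{-as}(c-B(s))}{s-s_0}\ \text{ is positive and CM on }(s_0,\infty).
\end{equation}
Indeed, the numerator is the Laplace transform of $M=c\delta_a-\frac\alpha2k(r)\,dr$, which is positive on $[0,r_0]$ and negative afterwards. So $M_0(r)=\int_{[0,r]}\eu^{-us_0}M(du)$ first increases and then decreases to a positive limit. Thus $M_0\ge0$, and the quotient in \eqref{P1} equals $\int_0^\infty\eu^{-r(s-s_0)}M_0(r)\,dr$.

The second property is
\begin{equation}\label{P2}
s\ge\frac{3\pi}{2b}\ \text{ and }\ B(s)\le-1\quad\Longrightarrow\quad B'(s)<0 .
\end{equation}
We have $|1+r^\alpha\eu^{\iu\pi\alpha}|\ge1$ if $\alpha\ge3/2$, and $|1+r^\alpha\eu^{\iu\pi\alpha}|\ge|\sin\pi\alpha|\ge b$ if $\alpha<3/2$. Hence $|k(r)|\le(1+r)/(\pi b)$ by \eqref{k}. If $B'(s)\ge0$, then with $p=a-r$
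\[
-B(s)\le-B(s)+sB'(s)=\frac\alpha2\int_0^\infty(1-ps)\,\eu^{ps}\,(-k(r))\,dr .
\]
The range $ps>1$ contributes negatively, because $r<r_0$ there. On the remaining range we use $1+r\le2+\max(-p,0)$ and get $-B(s)\le(2\eu+3/s)/(\pi bs)<1$. This proves \eqref{P2}.

\medskip
\emph{Step 2: the first zero.} For $j\ge1$ define $s_j$ by $\theta(s_j)=(2j-1)\pi$, and put $w_j=s_j^\alpha$ and $I_j=(w_j,w_{j+1})$. We claim that $H$ has exactly one zero in $(0,s_1]$, that it is simple, and that $H(s_1)<0$.

If $\beta\in[1,\alpha]$, then $B$ is negative and concave. So $H$, which is positive near $0$, is strictly concave while $\theta\le\pi/2$ and negative for $\pi/2\le\theta\le\pi$. The claim follows. In this case denote the zero by $\sigma_\beta$; it satisfies $\theta(\sigma_\beta)<\pi/2$.

Let now $\beta<1$. By \eqref{S} and Lemma~\ref{Ratio}\,(b) with $\gamma=\alpha$, the function $H$ has exactly one zero $\sigma$ in $(0,\sigma_\alpha]$, which is simple, and $H(\sigma_\alpha)<0$. The same lemma with $\gamma=1$ gives $\sigma<\sigma_1<\pi/(2b)<s_1$. This proves the claim if $\sigma_\alpha\ge s_1$. Otherwise, let $s_0$ be the first point of $[\sigma_\alpha,s_1)$ where $\theta\ge\pi/2$. Let $k_\alpha,B_\alpha,\theta_\alpha$ be the functions attached to $\beta=\alpha$. On $[\sigma_\alpha,s_0)$ we write
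\[
\frac{-B}{\cos\theta}=\frac{-B_\alpha}{\cos\theta_\alpha}\cdot\frac{\cos\theta_\alpha}{\cos\theta}\cdot\frac{B}{B_\alpha}.
\]
The first factor is log-convex, less than $1$ before $\sigma_\alpha$ and equal to $1$ at $\sigma_\alpha$, so it increases afterwards. The second one increases because $-\pi/2<\theta_\alpha<\theta<\pi/2$. The third one is the mean of the decreasing function
\[
\frac{k(r)}{k_\alpha(r)}=\frac{r^{-\beta}\sin\pi(\alpha-\beta)-r^{\alpha-\beta}\sin\pi\beta}{|\sin\pi\alpha|}
\]
for the probability measure proportional to $\eu^{-rs}|k_\alpha(r)|\,dr$, so it increases with $s$. If $s_0>\sigma_\alpha$, the product exceeds $1$ at $\sigma_\alpha$. All three factors are then positive and increasing, so that $H<0$ on $[\sigma_\alpha,s_0)$ and $H(s_0)=B(s_0)<0$.

In any case $H<0$ on $(\sigma,s_0]$. Applying \eqref{P1} with $c=-\cos\theta(s_0)\ge0$ gives $H<\cos\theta+c\le0$ on $[s_0,s_1]$, and the claim is proved. By \eqref{P1} with $c=1$, we also have $H(s_j)<0$ for all $j\ge1$.

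\medskip
\emph{Step 3: factorization on $I_j$.} Take $c=1/2$ and $\phi=\theta_0/2$ in Lemma~\ref{Cos}, so that $C^2=2\eu^{-as}(1+\cos\theta)$ and $m=j$ on $I_j$. By \eqref{Split}, $g=F(1-h)$ with
\[
F=\frac{w^{\theta_0/\pi}C^2}{\alpha},\qquad
h=\frac{1-B}{1+\cos\theta}=2\cdot\frac{\eu^{-as}(1-B)}{s-s_1}\cdot\frac{s-s_1}{w-w_1}\cdot\frac{w-w_1}{C^2}.
\]
We have $\ell_F>0$ on $(0,\infty)$ and $t\ell_F(-t)\to2j$ as $t\downarrow0$. Let us show that $h\in\cP(I_j)$. The first fraction is CM in $w>w_1$, by \eqref{P1} and because $s-s_1$ is a Bernstein function of $w-w_1$. The second one equals $\alpha^{-1}\int_0^1(w_1+u(w-w_1))^{1/\alpha-1}du$ and is CM as well. For the third one, we prove that the L\'evy density of $C^2/(w-w_1)$ is non-negative. This is clear for $t>0$. For $t<0$ it equals
\[
\int_{-\infty}^{w_j}\big(2j-2\kappa(v)-\mathbf 1_{v<w_1}\big)\eu^{-vt}\,dv,
\]
and the integrand is non-negative for $v>0$. For $v=-\xi^\alpha$ put $u=ab\xi$. The bracket is at least $\chi(u)/\pi$, where
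\[
\chi(u)=\pi-\theta_0-\psi(u),\qquad\psi(u)=2\arg\big(1+\eu^{-ub/a}\eu^{\iu(u-\theta_0)}\big)\in(-\pi,\pi).
\]
So it suffices to check that
\begin{equation}\label{chi}
\int_0^\infty\chi(u)\,u^{\alpha-1}\eu^{-\tau u^\alpha}du\ge0\qquad\text{for all }\tau>0 .
\end{equation}
This is obvious if $\theta_0\le0$. Let $0<\theta_0<\pi/2$ and let $u'\in[0,2\pi)$ be the residue of $u$ modulo $2\pi$. Then $\psi\le\max(u'-\theta_0,0)$, and $\psi\le0$ if $u'\ge3\pi/2$. Hence $\chi\ge\min(\pi/2,\pi-u')$, and $\chi$ can be negative only for $u'\in(\pi,3\pi/2)$.

If $\alpha\ge4/3$, then $b\ge a$ and $\psi(u)\le2\arcsin\eu^{-\pi}<\pi/2$ for $u\ge\pi$, so $\chi\ge0$ everywhere. If $\alpha<4/3$, we compare two parts of each period. The negative part of $\chi$ has integral at most $\pi^2/8$ over $u'\in(\pi,3\pi/2)$, while $\chi$ has integral at least $\pi^2/4$ over $u'\in(\pi/4,\pi)$. The weight in \eqref{chi} at any point of the former interval is at most $6^{\alpha-1}<2$ times the weight at any point of the latter. This proves \eqref{chi}.

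Thus $h\in\cP(I_j)$. Its measure is absolutely continuous: the above L\'evy density dominates that of $w_{j+1}-w$, so the measure has an exponential convolution factor. Lemma~\ref{Comp} therefore applies on every $I_j$ in which $g$ vanishes.

\medskip
\emph{Step 4: counting.} If $g$ vanishes in no $I_j$, then $N=1$ and we conclude by \eqref{S} and Lemma~\ref{Ratio}\,(a). Otherwise let $I_j$ be the last interval containing a zero. Since $h$ is strictly convex and $g$ is negative at the endpoints, $I_j$ contains exactly two zeros with multiplicity, namely $\lambda_{N-1}\le x\le\lambda_N$. At these zeros $B=-\cos\theta\ge-1$.

Let $1\le i<j$. The point where $\theta=2\pi i$ satisfies $s\ge3\pi/(2b)$. If $B\le-1$ there, then \eqref{P2} would force $B<-1$ at all later points, which is false. Hence $H>0$ at this point, and $g$ has at least two zeros in $I_i$. The real zeros thus contribute at least $1+2(j-1)+1=2j$ terms to the second sum in \eqref{Traces}. By Lemma~\ref{Comp}\,(c) there are no other terms, and $N=2j+1$. Together with Lemma~\ref{Comp}\,(a), this shows that $\Re\lambda_n>\lambda_N$ for $n>N$. The first identity in \eqref{Traces} now reads $K_N(t)=t\ell_F(t)+t\nu(t)\ge t\ell_F(t)>0$.

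\medskip
We next consider $2\le\beta<\alpha+1$. Here $k>0$ and $-\pi<\theta_0<-\pi/2$. The function $B$ is positive and strictly convex, and $H(0+)=0$ gives $B(0+)=-\cos\theta_0<1$. While $\theta\le-\pi/2$, the function $H$ is convex, and it stays positive since it is positive near $0$. So all real zeros of $g$ belong to the intervals
\[
J_j=\{w>0:\ |\theta-(2j-1)\pi|<\pi/2\},\qquad j\ge1 .
\]
Take $c=1$ and $\phi=\theta_0$ in Lemma~\ref{Cos}, so that $m=2j-1$ on $J_j$. Then $-g=F(1-h)$ with
\[
F=-\frac{w^{\theta_0/\pi}C}{\alpha},\qquad h=\frac{2\eu^{-as}B}{-C},
\]
where $\ell_F>0$ on $(0,\infty)$ and $t\ell_F(-t)\to2j-1$. Let $p=\inf J_j$. We have $\kappa<0$ on $(-\infty,0)$ and $\kappa\le2j-2$ on $(0,p)$, so that $-C/(w-p)$ has a non-negative L\'evy density. As $\eu^{-as}B$ is CM in $w$, we get
\begin{equation}\label{spare}
(w-p)\,h(w)\in\cP(J_j).
\end{equation}
Hence $h\in\cP(J_j)$ with an absolutely continuous measure. If $g$ vanishes in $J_j$, then $B\le1$ at this zero and, by convexity, $B<1$ before it. Each $J_i$ with $i<j$ then contains two zeros, since $H<0$ at $\theta=(2i-1)\pi$. The real zeros account for all $2j-1$ terms of the second sum in \eqref{Traces}, and we conclude as in Step~4.

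\medskip
Finally, we show that $N=0$ if $\beta\ge\alpha+1$. The function $E_{\alpha,1}(-w)$ decreases from $1$ up to its first zero, because its logarithmic derivative there is $-\int_0^\infty\eu^{wt}K_1(t)\,dt$. After this zero it can be positive only if $bs>3\pi/2$, and it is then less than $(2/\alpha)\eu^{-3\pi a/(2b)}$. This is less than $1$, since $\log(2/\alpha)\le2/\alpha-1\le\tan(\pi/\alpha-\pi/2)=a/b$. Hence $E_{\alpha,\alpha+1}(-w)=(1-E_{\alpha,1}(-w))/w>0$ for $w>0$. Positivity extends to larger $\beta$ by the formula
\begin{equation}\label{Beta}
E_{\alpha,\beta}(z)=\frac1{\Gamma(\beta-\gamma)}\int_0^1x^{\gamma-1}(1-x)^{\beta-\gamma-1}E_{\alpha,\gamma}(zx^\alpha)\,dx,\qquad\beta>\gamma>0 .\qedhere
\end{equation}
\end{proof}

\begin{corollary}\label{Keil}
Whenever the conclusion of Theorem~\ref{Main} holds, one has
\begin{equation}\label{Fact}
\Gamma(\beta)E_{\alpha,\beta}(z)=\prod_{n<N}\Big(1+\frac z{\lambda_n}\Big)\,\exp\Big(\int_0^\infty(1-\eu^{-zt})\,\frac{K_N(t)}t\,dt\Big),\qquad\Re z>-\lambda_N .
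\end{equation}
Moreover, $|E_{\alpha,\beta}(z)|>|E_{\alpha,\beta}(\Re z)|$ for every non-real $z$ with $\Re z\ge-\lambda_N$.
\end{corollary}

\begin{proof}
Formula \eqref{Fact} is Hadamard's product combined with Frullani's integral. Let $z=x+\iu y$ with $y\ne0$ and $x>-\lambda_N$. When $x$ is replaced by $z$, the modulus of each linear factor increases, and the real part of the exponent increases by $\int_0^\infty\eu^{-xt}(1-\cos yt)K_N(t)\,dt/t>0$. On the line $x=-\lambda_N$, the only zero is the real one.
\end{proof}

\begin{remark}
{\em (a)} Let $T$ be the first passage time above $1$ of the spectrally negative L\'evy process with Laplace exponent $\zeta^\alpha$, started from $0$ and reflected at its infimum. Then $\mathbb E[\eu^{-qT}]=1/E_{\alpha,1}(q)$, see \cite{Pist}. By \eqref{Fact},
\[
T\ \stackrel{d}{=}\ \frac{\mathbf e_1}{\lambda_1}+\dots+\frac{\mathbf e_{N-1}}{\lambda_{N-1}}+S,
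\]
with independent summands, where the $\mathbf e_n$ are standard exponentials and $S$ is infinitely divisible with L\'evy density $K_N(t)/t$. The last real eigenvalue cannot be split off as well. Indeed, the remaining transform would have non-real poles and no real singularity, against Landau's theorem.

{\em (b)} For $\beta=2$, Theorem~\ref{Main} says that all real Dirichlet eigenvalues of the Caputo derivative are smaller than the real part of every non-real eigenvalue.
\end{remark}

\section{Global inequalities}\label{S:Ineq}

We now turn to \eqref{GE}. Recall from \cite[Proposition 14]{GGPS} that it fails globally if $\beta\notin[\alpha-1,\alpha]$. Let $d(\alpha)$ be the supremum of $\beta-\alpha+1$ over those $\beta\in[\alpha-1,\alpha]$ for which it fails.

\begin{theorem}\label{Ineq}
{\em (a)} If $\beta_0(\alpha)\le\beta\le\alpha$, then \eqref{GE} holds for all $z\in\Cset$, and it is strict for non-real $z$.

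{\em (b)} For every $\alpha\in(1,2)$ there is $\eta>0$ such that \eqref{GE} does not hold globally if $\alpha-1\le\beta<\alpha-1+\eta$.

{\em (c)} One has $d(\alpha)=o(\alpha-1)$ as $\alpha\to1$, and $d(\alpha)=(2-\alpha)^{3+o(1)}$ as $\alpha\to2$.
\end{theorem}

\begin{proof}
(a) Corollary~\ref{Keil} covers $\Re z\ge-\lambda_N$. For $\Re z<-\lambda_N$ we have $E_{\alpha,\beta}(\Re z)<0$, because $N$ is odd. By Lemma~\ref{Ratio}\,(a), the same argument applies to every $\beta\in[\alpha-1,\alpha]$ such that $N=1$.

\medskip
(b) As observed in \cite{GGPS}, the inequality fails as soon as $g(x)>0$ and $(\log g)''(x)>0$ for some real $x$, since
\[
|g(x+\iu y)|^2=g(x)^2\big(1-y^2(\log g)''(x)+O(y^4)\big).
\]
If $\beta=\alpha-1$, the first term of the algebraic expansion of $g$ at infinity vanishes, and $w^2g(w)\to-1/\Gamma(-\alpha-1)>0$ in a sector around the positive axis. By Cauchy's estimates, $(\log g)''(x)\sim2/x^2$. Fixing a large $x$, both strict inequalities persist for $\beta$ close to $\alpha-1$.

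\medskip
(c) Write $\delta=\beta-\alpha+1$. We begin with $\varepsilon=2-\alpha\to0$. Then $a\sim\pi\varepsilon/4$, and (a) gives
\[
d(\alpha)\le\beta_0(\alpha)-\alpha+1=\frac1\pi\arg(1+a^\alpha\eu^{\iu\pi\varepsilon})\sim\frac{\pi^2\varepsilon^3}{16}.
\]
For the lower bound, put $L=\log(1/\varepsilon)$, $\delta=\varepsilon^3/L^3$ and $x=(20L/a)^\alpha$. Then $x\asymp L^2/\varepsilon^2$ and $\delta x=o(\varepsilon)$. After a change of variable, the contribution of $B$ to $g$ in \eqref{Split} is
\[
R(w)=\frac1\pi\int_0^\infty\eu^{-r}r^{1-\delta}\,\frac{r^\alpha\sin\pi(\varepsilon-\delta)-w\sin\pi\delta}{(w+r^\alpha\eu^{\iu\pi\varepsilon})(w+r^\alpha\eu^{-\iu\pi\varepsilon})}\,dr .
\]
By dominated convergence, $w^2R(w)/\varepsilon\to6$ uniformly on the disc $|w-x|\le x/2$. The cosine term of $g$ and its first two derivatives are $O(\varepsilon^{20})$ at $x$. By Cauchy's estimates, the function $G(w)=w^2g(w)/(6\varepsilon)$ thus satisfies $G(x)\to1$, $xG'(x)\to0$ and $x^2G''(x)\to0$. Hence $g(x)>0$ and $(\log g)''(x)\sim2/x^2$, so that $d(\alpha)\ge\varepsilon^3/L^3$ for small $\varepsilon$.

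We next let $\alpha\to1$. Fix $c>0$. By (a), it is enough to show that $N=1$ when $\alpha$ is close to $1$, $\delta\ge c(\alpha-1)$ and $\beta\le\alpha/2$. Let $\mathcal H$ be the Hankel contour made of the rays $\arg\zeta=\pm3\pi/5$, $|\zeta|\ge1$, and of the unit arc through $1$ joining them. For $1\le\alpha\le3/2$ and $x\ge2$, Hankel's representation of $E_{\alpha,\beta}$ gives
\[
g(x)=\frac1{\Gamma(\delta-1)\,x}+\frac{Q(x)}{x^2},\qquad Q(x)=-\frac1{2\pi\iu}\int_{\mathcal H}\eu^\zeta\,\zeta^{2\alpha-\beta}\frac{x}{\zeta^\alpha+x}\,d\zeta .
\]
Since $|\zeta^\alpha+x|\ge x\sin(\pi/10)$ on $\mathcal H$, the function $Q$ is Lipschitz in $(\alpha,\beta)\in[1,3/2]\times[0,3/4]$, uniformly in $x\ge2$. At $(\alpha,\beta)=(1,0)$ we have $Q(x)=-x^3\eu^{-x}<0$. Therefore $Q\le A(\alpha-1+\beta)\le A(1+2/c)\delta$ for an absolute constant $A$. Also $1/\Gamma(\delta-1)\le-\delta/2$, because $\delta\le1/2$. Hence $g<0$ on $[X,\infty)$ for some $X$ depending only on $c$.

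On the other hand, for $\beta\in(0,3/4]$, Kummer's transformation gives
\[
\Gamma(\beta)\,\eu^xE_{1,\beta}(-x)=1-(1-\beta)\sum_{k\ge1}\frac{x^k}{k!\,(\beta+k-1)} .
\]
So $E_{1,\beta}(-x)$ has exactly one zero in $[0,\infty)$, which is simple. The same is true of $E_{1,0}(-x)=-x\eu^{-x}$. By Hurwitz's theorem and compactness in $\beta$, the function $g$ has at most one zero in $[0,X]$, with multiplicity, when $\alpha$ is close to $1$. As $g(0)>0$, we obtain $N=1$.
\end{proof}

\begin{remark}
If $\alpha-1<\beta<\alpha$, then $g$ is negative near $+\infty$, so the conclusion of Theorem~\ref{Main} implies \eqref{GE}. By {\em (b)}, Theorem~\ref{Main} therefore does not extend to the whole range $\alpha-1<\beta\le\alpha$.
\end{remark}

\section{Complete monotonicity}\label{S:CM}

If $1/E_{\alpha,\beta}$ is CM, then $E_{\alpha,\beta}$ has a real zero. Otherwise Landau's theorem would make $1/E_{\alpha,\beta}$ entire, which it is not. The following result shows that this obstruction is often the only one.

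\begin{theorem}\label{CM}
{\em (a)} If $0\le\beta\le\alpha$, then $1/E_{\alpha,\beta}$ is {\em CM} on $(0,\infty)$.

{\em (b)} If $\beta\ge2$, then $1/E_{\alpha,\beta}$ is {\em CM} if and only if $E_{\alpha,\beta}$ has a real zero.

{\em (c)} Suppose that $\alpha\ge3/2$ and that $E_{\alpha,2}$ has a real zero, which is the case for all $\alpha\ge5/3$. Then the equivalence in {\em (b)} holds for every $\beta\ge0$.
\end{theorem}

Part (c) rests on the following self-decomposability property.

\begin{proposition}\label{SD}
If $\alpha\ge3/2$ and $E_{\alpha,2}$ has a real zero, then $\gamma=2$ has property {\em (S)}.
\end{proposition}

\begin{proof}
Take $\beta=2$. By Theorem~\ref{Main} and Lemma~\ref{Ratio}\,(a), we have to show that $K_1'\le0$. We use the notation of the case $2\le\beta<\alpha+1$ above, on the interval $J_1$. Its left endpoint is $p=((\pi/2+\pi/\alpha)/b)^\alpha>\pi$. The first zero $\lambda_1$ occurs at some $\theta\in(\pi/2,\pi]$, for otherwise $B<1$, and so $H<0$, at $\theta=\pi$. Hence
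\[
1<\frac{\lambda_1}p\le\Big(\frac{2\alpha+2}{\alpha+2}\Big)^\alpha\le\frac94 .
\]
By \eqref{spare}, we have $(w-p)h^n\in\cP(J_1)$ for all $n\ge1$. Since $1/(w-p)=\int_{-\infty}^0\eu^{(w-p)t}dt$, each function $\eu^{pt}\mu^{*n}(t)$ has a non-increasing version on $\Rset$, and so does $\eu^{pt}\nu(t)$. The identities \eqref{Traces} read, for $t>0$,
\[
K_1(t)=\eu^{-\lambda_1t}+t\ell_F(t)+t\nu(t),\qquad\eu^{\lambda_1t}=t\ell_F(-t)+t\nu(-t).
\]
In particular $\nu$ is smooth off the origin. We have $\kappa\le0$ on $(0,p)$, and $|\kappa(v)-\theta_0/\pi|\le\frac12\exp(-2b^2|v|^{1/\alpha})$ for $v<0$. As $2b^2\ge1$, Lemma~\ref{Cos} gives
\[
\ell_F(-t)\ge\frac{\eu^{pt}}t-\frac{\Gamma(\alpha+1)}{2(2b^2)^\alpha}\ge\frac{\eu^{pt}}t-1 .
\]
Letting $t\downarrow0$ in the second identity, we find
\[
\nu(0-)\le\lambda_1-p+1\le\Big(\frac59+\frac1\pi\Big)\lambda_1<0.88\,\lambda_1 .
\]
For $t>0$, the monotonicity of $\eu^{pt}\nu(t)$ yields $\nu'(t)\le-p\nu(t)$ and $\nu(t)\le\nu(0-)\eu^{-pt}$. Since $\max_{y\ge0}(1-y)\eu^{5y/4}=\frac45\eu^{1/4}<1.03$, we get
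\[
(t\nu(t))'\le0.88\,\lambda_1\max(1-pt,0)\,\eu^{-pt}\le\lambda_1\eu^{-9pt/4}\le\lambda_1\eu^{-\lambda_1t}.
\]
Finally, $t\ell_F(t)$ is a sum of decreasing exponentials. Hence $K_1'\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
(a) The range $[\alpha-1,\alpha]$ is covered by \eqref{S}. For $0\le\beta<\alpha-1$, apply Lemma~\ref{Ratio}\,(b) with $\gamma=\alpha-1$. The reciprocal of a Bernstein function is CM, so that
\[
\frac1{E_{\alpha,\beta}}=\frac1{E_{\alpha,\gamma}}\cdot\frac{E_{\alpha,\gamma}}{E_{\alpha,\beta}}
\]
is a product of two CM functions.

(b) If there is a real zero, then Theorem~\ref{Main} and \eqref{Fact} show that $1/E_{\alpha,\beta}$ is CM. The converse was noted above.

(c) By (a) and (b), only $\alpha<\beta<2$ remains. Proposition~\ref{SD} allows us to repeat the proof of (a) with $\gamma=2$. So $1/E_{\alpha,\beta}$ is CM, and $E_{\alpha,\beta}$ has a real zero.

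The existence of real zeros of $E_{\alpha,2}$ for $\alpha>5/3$ is due to Popov \cite{Popov}. Here is a direct check for $\alpha\ge5/3$. At $\theta=\pi$ we have $s\ge3\pi/2$ and $as\le\frac{8\pi}5\cot\frac{2\pi}5<1.64$. Using $|1+r^\alpha\eu^{\iu\pi\alpha}|\ge1$ in \eqref{k}, we obtain
\[
B(s)\le\frac{\eu^{as}s^{1-\alpha}}{\Gamma(2-\alpha)}\le\frac{\eu^{1.64}(3\pi/2)^{-2/3}}{\Gamma(1/3)}<1,
\]
so that $H(s)<0$.
\end{proof}

\begin{remark}
By \eqref{Beta}, the values of $\beta\ge0$ for which $E_{\alpha,\beta}$ has a real zero form an interval starting at $0$. Its upper endpoint is the curve studied in \cite{PS,Pskhu}. According to the computations in \cite{JR}, the hypothesis of {\em (c)} holds for $\alpha\ge1.59912$.
\end{remark}

\section{Discussion and open problems}

Theorem~\ref{Ineq}\,(b) and Theorem~\ref{CM}\,(a) disprove the two equivalences in \eqref{Conj}, for every $\alpha\in(1,2)$. In place of the first one, we have
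\[
\beta_0(\alpha)\le\beta\le\alpha\quad\Longrightarrow\quad\text{\eqref{GE} holds on }\Cset\quad\Longrightarrow\quad\alpha-1<\beta\le\alpha .
\]
The curve $\beta_0$ is the limit of our method, since it is where the sign change $r_0$ of the kernel crosses the damping rate $a$. As $\alpha\to2$ it gives the correct width of the exceptional set up to logarithmic factors, but as $\alpha\to1$ it is far from optimal, by Theorem~\ref{Ineq}\,(c). We have not proved that the admissible values of $\beta$ form an interval.

\begin{conjecture}
For every $\alpha\in(1,2)$, the inequality \eqref{GE} holds on $\Cset$ if and only if $\alpha-1+d(\alpha)\le\beta\le\alpha$.
\end{conjecture}

In place of the second equivalence, we have shown that for $5/3\le\alpha<2$ and all $\beta\ge0$,
\[
1/E_{\alpha,\beta}\text{ is CM on }(0,\infty)\quad\Longleftrightarrow\quad E_{\alpha,\beta}\text{ has a real zero}.
\]
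For smaller $\alpha$, the only case left open by Theorem~\ref{CM} is $\alpha<\beta<2$. There the kernel $k$ changes sign, and it is not clear that the existence of a real zero should suffice when $\alpha$ is close to $1$.

\end{document}
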